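\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\underline{Proof of Claim.} }{\hfill$\diamondsuit$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

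\title[Prescribed Phase Diagrams]{Prescribed Phase Diagrams for Limit-Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectral type of an almost periodic Schr\"odinger operator can depend on the energy and the coupling constant in an essentially arbitrary way. Given any $G_\delta$ subset of the energy--coupling half-plane, we construct limit-periodic potentials whose spectrum has zero Hausdorff dimension on that set and is purely absolutely continuous off it. This characterizes the sets of couplings at which a spectrum can be thin. We also construct operators that are completely Anderson localized at some couplings and have absolutely continuous spectrum at larger ones.
\end{abstract}

\maketitle

\section{Introduction}

We study how the spectral properties of the operator
\[
[H_{\lambda V}\psi](x)=\psi(x-1)+\psi(x+1)+\lambda V(x)\psi(x)
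\]
in $\ell^2(\Z)$ depend on the coupling constant $\lambda$. The potential $V$ will be \emph{limit-periodic}, that is, a uniform limit of periodic sequences; see \cite{DF20} and \cite[Chapter~8]{DF24} for background. The \emph{hull} of $V$ is the uniform closure of its translates. It is a compact group and so carries a Haar measure.

The usual picture is that a stronger potential is a better insulator. The almost Mathieu operator, for typical frequency and phase, passes from absolutely continuous to pure point spectrum as $\lambda$ grows \cite{J99}. In the limit-periodic class, the two basic constructions do not see the coupling at all. Very fast periodic approximation gives purely absolutely continuous spectrum for every $\lambda$ \cite{AS81,PT88,E93}. On the other hand, Avila \cite{A09} produced spectra that are thin for every $\lambda\ne0$, and Fillman, Gradner, and Hendricks \cite{FGH} showed that generically the spectrum has zero Hausdorff dimension for every $\lambda\neq0$, even after long strings of zeros are inserted in the potential.

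This raises the question of what relation, if any, must hold between the operators $H_{\lambda V}$ at different couplings. We prove that the two behaviors can be combined in any way that semicontinuity permits. Since $H_{-\lambda V}$ is unitarily equivalent to $-H_{\lambda V}$, we take $\lambda>0$ throughout.

\begin{theorem}\label{t:couplings}
For $Z\subseteq(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is a $G_\delta$ set.
\item[(ii)] $Z=\{\lambda>0:\dim_{\rm H}\spec H_{\lambda V}=0\}$ for some bounded $V$.
\item[(iii)] There is a dense set of limit-periodic $V$ for which the following holds, for every $W$ in the hull of $V$. If $\lambda\in Z$, the spectrum of $H_{\lambda W}$ is a Cantor set of zero Hausdorff dimension and is purely singular continuous. If $\lambda\in(0,\infty)\setminus Z$, it is purely absolutely continuous.
\end{enumerate}
\end{theorem}

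The insulating phase can also be made a localized one.

\begin{theorem}\label{t:inverse}
Let $A,B\subseteq(0,\infty)$ be disjoint compact sets and let $\eps>0$. There is a limit-periodic $V$ with $\|V\|_\infty<\eps$ such that:
\begin{enumerate}
\item[(i)] for each $\lambda\in A$, $H_{\lambda W}$ has pure point spectrum for almost every $W$ in the hull;
\item[(ii)] for each $\lambda\in B$, the absolutely continuous spectrum of $H_{\lambda W}$ has Lebesgue measure greater than $4-\eps$ for every $W$ in the hull.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(a)] The choice $Z=(0,1)$ reverses the familiar transition: the spectrum is zero-dimensional for $0<\lambda<1$ and purely absolutely continuous for $\lambda\geq1$. One can also have thin spectrum at exactly one coupling, or absolutely continuous spectrum exactly at the rational couplings. Theorem~\ref{t:inverse} allows any finite number of alternations between complete localization and absolutely continuous spectrum.

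\item[(b)] Both theorems are special cases of results in the $(E,\lambda)$ half-plane, Theorems~\ref{t:diagram} and~\ref{t:local}. In particular, the mobility edge between absolutely continuous and singular spectrum can be given any shape.

\item[(c)] Transitions in the energy are known for quasi-periodic operators. Avila \cite{A15} gave examples with arbitrarily many alternations between subcritical and supercritical energies, and exact mobility edges are known for the mosaic model \cite{WXYZZ}. Re-entrant localization has been observed numerically \cite{RMTB}. Localized limit-periodic operators go back to P\"oschel \cite{P83}; see also \cite{DG11}. We know of no earlier result that prescribes the set of couplings, or the region of the half-plane, on which a given spectral type occurs.

\item[(d)] We obtain thin spectrum by Avila's method \cite{A09}, in the form used in \cite{FGH}: one concatenates high powers of finitely many words, one of which has a spectral gap at each energy. The new ingredient is a way to make this concatenation opaque on one set of parameters and almost reflectionless on another. For this we build long words that rotate solutions by a prescribed continuous function of $(E,\lambda)$. Steering a continuum of systems by polynomial approximation is an idea from ensemble control \cite{LK09}. Avila and Damanik \cite{AD26} control transfer matrices at finitely many energies simultaneously.

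\item[(e)] Theorem~\ref{t:inverse} is less precise than Theorem~\ref{t:couplings}. It says nothing about couplings outside $A\cup B$, and it does not assert that the spectrum is purely absolutely continuous for $\lambda\in B$.
\end{enumerate}
\end{remark}

Section~\ref{s:results} states the general results and the periodic approximation theorem behind them. That theorem is proved in Section~\ref{s:families}. Section~\ref{s:lp} passes to the limit-periodic setting.

\section{Precise Statements of Results}\label{s:results}

\subsection{Framework: Words and Periodic Operators}

Let $\Pi=\R\times(0,\infty)$, with points $p=(E,\lambda)$. For $S\subseteq\Pi$ put $S_\lambda=\{E:(E,\lambda)\in S\}$. The transfer matrix of a word $\bm a=a_1\cdots a_n\in\R^n$ at $p$ is
\[
T(\bm a)=\begin{bmatrix}E-\lambda a_n&-1\\1&0\end{bmatrix}\cdots\begin{bmatrix}E-\lambda a_1&-1\\1&0\end{bmatrix}.
\]
Concatenation is written $\bm a\bm b$, powers are written $\bm a^n$, and $\bm a+t$ is obtained by adding $t\in\R$ to every letter. A \emph{subword} is a block of consecutive letters. We call $\bm a$ \emph{elliptic} or \emph{hyperbolic} at $p$ if $|\tr T(\bm a)|<2$ or $|\tr T(\bm a)|>2$, respectively. We say that $\bm a$ is \emph{$\eps$-close} to $\bm v$ if it differs letter by letter from a power of $\bm v$ by less than $\eps$.

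Let $V$ be periodic with period word $\bm v=V(0)\cdots V(q-1)$, and put $D=\tr T(\bm v)$. Let $\cE(\bm v)\subseteq\Pi$ be the open set where $\bm v$ is elliptic. On it we write $D=2\cos\theta$ with $\theta\in(0,\pi)$. We use the following facts of Floquet theory; see \cite[Chapter~7]{DF24}.

For fixed $\lambda$, the set $\cE(\bm v)_\lambda$ consists of $q$ intervals, each mapped diffeomorphically onto $(0,\pi)$ by $\theta$. Their closures are the \emph{bands}, whose union is $\spec H_{\lambda V}$. On $\cE(\bm v)$, the M\"obius map of $T(V(x)\cdots V(x+q-1))$ has a unique fixed point $z_x=z_x(V)$ in the upper half-plane, and $z_{x+1}=T(V(x))z_x$. The spectral measure $\mu_x$ of $\delta_x$ is absolutely continuous, and its density $\rho_x$ satisfies
\begin{equation}\label{e:floquet}
\rho_{x-1}=\frac1{2\pi\operatorname{Im}z_x},\qquad
|\partial_E\theta|=\pi\sum_{x=0}^{q-1}\rho_x=\frac12\sum_{x=0}^{q-1}\cosh d(z_x,i).
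\end{equation}
Here $d$ is the hyperbolic distance. Since $d(i,Ti)=2\log\|T\|$, the subword of $V$ between $x$ and $y$ obeys
\begin{equation}\label{e:normz}
2\log\|T(V(x)\cdots V(y-1))\|\le d(z_x,i)+d(z_y,i).
\end{equation}
Consequently, on $\cE(\bm v)$,
\begin{equation}\label{e:speed}
|\partial_E\theta|\ge q/2,\qquad\text{and}\qquad|\partial_E\theta|\ge\tfrac14\|T(\bm a)\|\ \text{ for every subword }\bm a\text{ of }V.
\end{equation}

\subsection{Phase Diagrams}

\begin{theorem}\label{t:diagram}
Let $\cG\subseteq\Pi$ be a $G_\delta$ set, let $V_0$ be periodic, and let $\eps>0$. There is a limit-periodic $V$ with $\|V-V_0\|_\infty<\eps$ such that, for every $\lambda>0$ and every $W$ in the hull of $V$:
\begin{enumerate}
\item[(i)] $\cG_\lambda\cap\spec H_{\lambda W}$ has zero Hausdorff dimension;
\item[(ii)] all spectral measures of $H_{\lambda W}$ are absolutely continuous on $\R\setminus\cG_\lambda$;
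\item[(iii)] $H_{\lambda W}$ has no eigenvalues.
\end{enumerate}
If a compact set $\cC\subseteq\Pi\setminus\cG$ is given, we can also arrange the following.
\begin{enumerate}
\item[(iv)] For all $x$ and $\lambda$, the spectral measures of $\delta_x$ for $H_{\lambda V}$ and $H_{\lambda V_0}$ differ by at most $\eps$ on every Borel subset of $\cC_\lambda$.
\end{enumerate}
\end{theorem}

Part (iv) ensures that the absolutely continuous region really carries spectrum.

\begin{theorem}\label{t:local}
Let $\cA,\cB\subseteq\Pi$ be disjoint compact sets, let $V_0$ be periodic, and let $\eps>0$. There is a limit-periodic $V$ with $\|V-V_0\|_\infty<\eps$ such that, for every $\lambda>0$:
\begin{enumerate}
\item[(i)] for almost every $W$ in the hull, all spectral measures of $H_{\lambda W}$ are pure point on $\cA_\lambda$;
\item[(ii)] for every $W$ in the hull, $\Leb\big((\cB_\lambda\cap\spec H_{\lambda V_0})\setminus\spec_{\rm ac}H_{\lambda W}\big)<\eps$.
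\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:couplings}]
For (i)$\Rightarrow$(iii), apply Theorem~\ref{t:diagram} with $\cG=\R\times Z$. The spectrum has no isolated points because there are no eigenvalues. The implication (iii)$\Rightarrow$(ii) is immediate.

For (ii)$\Rightarrow$(i), let $Z_n$ be the set of $\lambda$ for which $\spec H_{\lambda V}$ is covered by finitely many open intervals $I$ with $\sum|I|^{1/n}<1/n$. Each $Z_n$ is open, and $Z=\bigcap_nZ_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inverse}]
Apply Theorem~\ref{t:local} with $V_0=0$, $\cB=[-2,2]\times B$, and $\cA=[-L,L]\times A$, where $L=2+\eps\max A$.
\end{proof}

\subsection{Selective Barriers}

Both results rest on the following theorem. It produces a barrier that is exponentially opaque on $Q$ but is hardly noticed at most points of $K$.

\begin{theorem}\label{t:wall}
Let $V$ be periodic with period word $\bm v$. Let $Q\subseteq\Pi$ and $K\subseteq\cE(\bm v)$ be disjoint compact sets, and let $\eps,\eta>0$. There are $c,C>0$ and words $\bm w_u$ of length at most $Cu$, $\eps$-close to $\bm v$, with the following properties for all large integers $u$.
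\begin{enumerate}
\item[(i)] For each $p\in Q$, some subword $\bm a$ of $\bm w_u$ has $\|T(\bm a)\|\ge e^{cu}$.
\item[(ii)] Let $V^u$ be the periodic potential with period word $\bm w_u\bm v^{u^3}\bm w_u$. There is a compact $K^u\subseteq K$, with $\Leb((K\setminus K^u)_\lambda)<\eta$ for all $\lambda$, on which this word is elliptic and
\[
d\big(z_x(V^u),z_x(V)\big)<\eta\qquad\text{for all }x\in\Z.
\]
\end{enumerate}
\end{theorem}

\section{Two-Parameter Families}\label{s:families}

Fix a word $\bm v=v_1\cdots v_q$ and put $M=T(\bm v)$. On $\cE(\bm v)$ we can write $M=\cos\theta\,I+\sin\theta\,J$ with $J^2=-I$. The matrices
\[
R_\varphi=e^{\varphi J}=\cos\varphi\,I+\sin\varphi\,J
\]
will be called \emph{rotations}. They form a group that is bounded uniformly on compact subsets of $\cE(\bm v)$, and they all fix $z_0$.

\begin{definition}
A word $\bm a$ of length divisible by $q$ is \emph{$\zeta$-transparent with phase $\varphi$} at $p$ if $\|T(\bm a)-R_\varphi\|\le\zeta$ and, for every prefix $\bm a'$ of length divisible by $q$, the matrix $T(\bm a')$ is within $\zeta$ of some rotation.
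\end{definition}

Under concatenation, phases add. Errors add up to a constant factor, as long as their sum is small. The constant is uniform on compact subsets of $\cE(\bm v)$, as one sees by using a norm for which the rotations are isometries.

We also use the following elementary fact. Let $X\in\mathrm{SL}(2,\R)$, $\dist(\varphi,\pi\Z)\ge\tau$, and $\|X-R_\varphi\|\le\zeta$, where $\zeta/\tau^2$ is small. Then $X$ is elliptic and
\begin{equation}\label{e:perturb}
X=e^{\vartheta J'},\qquad J'^2=-I,\qquad\|J'-J\|\le C\zeta/\tau^2.
\end{equation}
Indeed, take $\vartheta$ near $\varphi$ with $2\cos\vartheta=\tr X$, and put $J'=(X-\cos\vartheta\,I)/\sin\vartheta$. Both $\vartheta$ and $J'$ are locally analytic in $X$. The fixed point of $X$ is within $C\zeta/\tau^2$ of $z_0$, and \emph{every} power $X^n$ is within $\|J'-J\|$ of $R_{n\vartheta}$.

\begin{lemma}\label{l:equi}
Let $S\subseteq\cE(\bm v)$ be compact and $\tau>0$. Let $\psi_n:S\to\R/\pi\Z$ be continuous functions whose oscillation over sets of diameter $2\pi/n$ tends to zero uniformly. For large $n$ and all $\lambda$,
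\[
\Leb\{E\in S_\lambda:\dist(n\theta+\psi_n,\pi\Z)<\tau\}\le5\tau.
\]
\end{lemma}

\begin{proof}
Cut each band into $n$ pieces on which $\theta$ varies by $\pi/n$. By \eqref{e:speed}, each piece has length at most $2\pi/n$, so on it $\psi_n$ is within $\tau/4$ of a constant. The offending values of $\theta$ in that piece have measure at most $5\tau/(2n)$. There are $qn$ pieces, and $|\partial_E\theta|\ge q/2$.
\end{proof}

We now compute the rotation produced by a weak periodic modulation. Let $N=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$ and $e_1=(1,0,\dots,0)\in\R^q$. Direct multiplication gives
\begin{equation}\label{e:kick}
T(\bm v+we_1)=M(I+\lambda wN).
\end{equation}
For $\xi\in\R^q$ put $D(\xi)=\tr T(\bm v+\xi)$ and $Y(\xi)=\partial D/\partial\xi_1$, and write $D(\xi)=2\cos\theta(\xi)$ where possible. Thus $Y(0)=\lambda M_{12}$, which does not vanish on $\cE(\bm v)$.

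For $k\ge3$, let $\bm g_k(\xi,w)$ be the concatenation of the $k$ words
\[
\bm v+\xi+w\cos(2\pi j/k)e_1,\qquad j=0,\dots,k-1.
\]
At points of $\cE(\bm v)$ where $\sin k\theta\ne0$, and for small $(\xi,w)$, \eqref{e:perturb} gives $T(\bm g_k)=\exp(k\Theta_kJ_k)$. Here $\Theta_k$ and $J_k$ are jointly analytic in $(\xi,w,p)$ and reduce to $\theta$ and $J$ at $(\xi,w)=0$.

\begin{lemma}\label{l:stark}
We have
\[
\Theta_k(\xi,w)=\theta(\xi)-\frac{w^2}{16}Y(\xi)^2\phi_k(D(\xi))+O(w^3),
\]
where
\[
\phi_k(2\cos\theta)=\frac{\cos\theta}{\sin\theta\,\big(\sin^2\theta-\sin^2(\pi/k)\big)}.
\]
\end{lemma}

\begin{proof}
After replacing $\bm v$ by $\bm v+\xi$, we may take $\xi=0$. Put $\beta=2\pi/k$ and $w_j=w\cos\beta j$. We have $(M^a)_{12}=M_{12}\sin a\theta/\sin\theta$, and $NXN=X_{12}N$ for any matrix $X$.

Expand $\tr T(\bm g_k)$ using \eqref{e:kick}. The linear term vanishes because $\sum w_j=0$. Since $\sum_{j\bmod k}w_jw_{j+a}=\frac k2w^2\cos\beta a$, the quadratic term is
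\begin{align*}
&\frac{Y^2}{\sin^2\theta}\sum_{i<j}w_iw_j\sin\big((j-i)\theta\big)\sin\big((k-j+i)\theta\big)\\
&\qquad=\frac{kw^2Y^2}{8\sin^2\theta}\sum_{a=0}^{k-1}\cos(\beta a)\big[\cos\big((k-2a)\theta\big)-\cos k\theta\big].
\end{align*}
Summing geometric series shows that the last sum equals
\[
\frac{\sin k\theta}2\Big[\cot\Big(\theta-\frac\beta2\Big)+\cot\Big(\theta+\frac\beta2\Big)\Big]
=\frac{\sin k\theta\,\sin\theta\cos\theta}{\sin^2\theta-\sin^2(\pi/k)}.
\]
Therefore $2\cos k\Theta_k=2\cos k\theta+\frac k8w^2Y^2\phi_k\sin k\theta+O(w^3)$, which gives the result.
\end{proof}

The next lemma is what allows us to treat different parameters independently.

\begin{lemma}\label{l:dense}
Let $\cK\subseteq\cE(\bm v)$ be compact, and let $\cP$ be an infinite set of sufficiently large integers. The functions
\[
h_{k,\alpha}=\partial_\xi^\alpha\big[Y(\xi)^2\phi_k(D(\xi))\big]\Big|_{\xi=0},
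\]
with $k\in\cP$ and $\alpha$ an arbitrary multi-index, span a dense subspace of $C(\cK)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the closed span. Put $y=1-D^2/4$ and $y_k=\sin^2(\pi/k)$, so that
\[
\phi_k=\tfrac12D\,y^{-1/2}(y-y_k)^{-1}.
\]
Choose a closed disc $\Delta\subseteq\{\operatorname{Re}y>0\}$ whose interior contains all values of $y$ on $\cK$. We assume that the elements of $\cP$ are so large that $y_k\notin\Delta$.

Since $y_k\to0$, divided differences show that each $y^{-j}$ with $j\ge1$ is a uniform limit on $\Delta$ of linear combinations of the functions $(y-y_k)^{-1}$. Hence so is every function holomorphic near $\Delta$. For odd $n$, apply this to $2y^{1/2}(4-4y)^{(n-1)/2}$. We find that $D^n$ is a limit of linear combinations of the $\phi_k(D)$, together with all derivatives, near the range of $D$ on $\cK$. Thus $\mathcal L$ contains every coefficient of the polynomial $\xi\mapsto Y(\xi)^2D(\xi)^n$, for every odd $n$.

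The polynomial $D(\xi)$ is affine in each $\xi_j$. It equals $\prod_j(E-\lambda v_j-\lambda\xi_j)$ plus terms of total degree at most $q-2$. So the coefficient of $\xi_2\cdots\xi_q$ is $(-\lambda)^{q-1}(E-\lambda v_1-\lambda\xi_1)$ in $D$, and it is $(-\lambda)^q$ in $Y$. With $s=E/\lambda-v_1$, the coefficient of $(\xi_2\cdots\xi_q)^{n+2}$ in $Y^2D^n$ is therefore
\[
\pm\lambda^{q(n+2)}(s-\xi_1)^n.
\]
It follows that $\lambda^{q(n+2)}s^a\in\mathcal L$ whenever $n$ is odd and $0\le a\le n$.

Fix $a$ and let $n$ vary. Since $\lambda$ is bounded away from zero on $\cK$, the Weierstrass theorem gives $f(\lambda)s^a\in\mathcal L$ for every continuous $f$. As $(s,\lambda)$ are coordinates on $\Pi$, we conclude that $\mathcal L=C(\cK)$.
\end{proof}

For a finite set $F$ of integers, let $\Res(F)$ be the set of $p\in\cE(\bm v)$ at which $\sin k\theta=0$ for some $k\in F$.

\begin{lemma}\label{l:plate}
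Let $\cK\subseteq\cE(\bm v)$ be compact, $f\in C(\cK)$, and $\kappa>0$. Let $\cP$ be an infinite set of primes. There are a finite $F\subseteq\cP$ and $g\in C(\cK)$ with $|g-f|<\kappa$ such that the following holds.

For every compact $S\subseteq\cK\setminus\Res(F)$ and every $\zeta>0$, there are words $\bm a,\bm b$ of equal length, $\zeta$-close to $\bm v$, and a continuous function $\Phi$ on $S$, such that $\bm a$ and $\bm b$ are $\zeta$-transparent on $S$ with phases $\Phi+g$ and $\Phi$, respectively.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:dense}, choose $g$ to be a finite linear combination of the $h_{k,\alpha}$. Let $F$ be the set of $k$ that occur. On $S$, Lemma~\ref{l:stark} gives $h_{k,\alpha}=-8\,\partial_w^2\partial_\xi^\alpha\Theta_k(0,0)$.

Replace these derivatives by difference quotients with step $\delta$. We obtain triples $(k_l,\xi_l,w_l)$, whose number is independent of $\delta$ and which satisfy $\xi_l,w_l=O(\delta)$. We also obtain real numbers $b_l$, independent of $p$, such that
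\[
\sum_lb_l(\Theta^l-\theta)\longrightarrow g\quad\text{uniformly on $S$ as }\delta\to0,\qquad\text{where }\Theta^l=\Theta_{k_l}(\xi_l,w_l).
\]
Subtracting $\theta$ was allowed because difference quotients annihilate constants. Since $\Theta^l-\theta=O(\delta)$, the limit is unchanged if we round each $b_l$ to a multiple $n_lk_l$ of $k_l$.

Put $n_\pm=\sum_{\pm n_l>0}k_l|n_l|$. Let $\bm a$ consist of the words $\bm g_{k_l}(\xi_l,w_l)^{n_l}$ with $n_l>0$, followed by $\bm v^{n_-}$. Let $\bm b$ consist of the words $\bm g_{k_l}(\xi_l,w_l)^{|n_l|}$ with $n_l<0$, followed by $\bm v^{n_+}$. Both have length $q(n_++n_-)$.

By \eqref{e:perturb}, the word $\bm g_{k_l}(\xi_l,w_l)^n$ is $O(\delta)$-transparent with phase $nk_l\Theta^l$, uniformly in $n$. The number of factors is fixed, so $\bm a$ and $\bm b$ are $O(\delta)$-transparent. Their phases are continuous and differ by $\sum_ln_lk_l(\Theta^l-\theta)$. It remains to take $\delta$ small.
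\end{proof}

We use these phase shifts to sweep a spectral gap across one set of parameters while it stays almost still on another.

\begin{lemma}\label{l:select}
Let $\cA,\cB\subseteq\cE(\bm v)$ be disjoint compact sets, and let $\eps,\eta>0$. There are words $\bm c_1,\dots,\bm c_L$ that are $\eps$-close to $\bm v$, a compact $\cB'\subseteq\cB$ with $\Leb((\cB\setminus\cB')_\lambda)<\eta$ for all $\lambda$, and a Lipschitz function $\vartheta:\cB'\to\R/2\pi\Z$, such that:
\begin{enumerate}
\item[(i)] at each point of $\cA$, some $\bm c_j$ is hyperbolic;
\item[(ii)] for every $u\ge1$, the word $\bm c_1^u\cdots\bm c_L^u$ is $\eta$-transparent on $\cB'$ with phase $u\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\eta$ is small and put $\tau=\eta/20$. We choose further parameters in the order $r$; $\alpha$ and $m$; $\kappa$; $\zeta$; $n$. Below, $C$ depends only on $\bm v$ and $\cB$.

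Take $0<r<\eps$ with $r/\tau^2\ll\eta$. For all $\varphi$,
\begin{equation}\label{e:mirror}
\tr\big[R_\varphi(I+\lambda rN)\big]=2\cos\varphi+\frac{rY}{\sin\theta}\sin\varphi.
\end{equation}
Since $Y\ne0$, the amplitude of this sinusoid is bounded below on $\cA$ by a constant greater than $2$. So there are $\alpha,\sigma>0$ such that, at each point of $\cA$, the trace exceeds $2+\sigma$ on an arc of length $4\alpha$. Put $m=\lceil2\pi/\alpha\rceil$. Take $\kappa$ with $m\kappa<\alpha$ and $m^2\kappa/\tau^2\ll\eta$.

Let $f=\alpha$ on $\cA$ and $f=0$ on $\cB$. Apply Lemma~\ref{l:plate} on $\cA\cup\cB$ twice, with disjoint sets of primes, to obtain $F_1,g_1$ and $F_2,g_2$. Since $0<\theta<\pi$, the sets $\Res(F_1)$ and $\Res(F_2)$ are disjoint. Hence $\cA=\cA_1\cup\cA_2$ with $\cA_e$ compact and disjoint from $\Res(F_e)$. Remove from $\cB$ the points at which $\theta$ is very close to one of the finitely many resonant values. By \eqref{e:speed}, this leaves a compact set $\cB_0$, disjoint from both resonant sets, with $\Leb((\cB\setminus\cB_0)_\lambda)<\eta/2$.

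Fix $e\in\{1,2\}$ and write $g=g_e$. Let $\bm a,\bm b,\Phi$ be given by Lemma~\ref{l:plate} for $S=\cA_e\cup\cB_0$ and a small $\zeta$. Define
\[
\bm c_j=(\bm v+re_1)\,\bm v^n\bm a^j\bm b^{m-j},\qquad0\le j\le m.
\]
With $\varphi=(n+1)\theta+m\Phi$, we have on $S$
\begin{equation}\label{e:cj}
T(\bm c_j)=R_{\varphi+jg}(I+\lambda rN)+o(1)\qquad\text{as }\zeta\to0,\text{ uniformly in }n.
\end{equation}

On $\cA_e$, the angle $\varphi+jg$ is within $\alpha$ of $\varphi+j\alpha$. So one of these angles lies in the arc found above, and the corresponding $\bm c_j$ is hyperbolic if $\zeta$ is small.

Now consider the points of $\cB_0$ at which $\dist(\varphi,\pi\Z)\ge\tau$. Put $X=R_\varphi(I+\lambda rN)$. By \eqref{e:perturb}, $X=e^{\vartheta_XJ_X}$ with $\|J_X-J\|\le Cr/\tau^2$. Since $|g|<\kappa$ on $\cB$, all the matrices $T(\bm c_j)$ are within $Cm\kappa$ of this one matrix $X$ when $\zeta$ is small. Applying \eqref{e:perturb} with $J_X$ in place of $J$ gives
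\[
T(\bm c_j)=e^{\vartheta_jJ_j},\qquad\|J_j-J_X\|\le Cm\kappa/\tau^2.
\]
Thus, for arbitrary exponents $u_j\geq0$, the matrix $T(\bm c_0^{u_0}\cdots\bm c_m^{u_m})$ is within $Cm^2\kappa/\tau^2$ of $\exp(\sum u_j\vartheta_jJ_X)$. It is therefore within $C(r+m^2\kappa)/\tau^2$ of $R_{\sum u_j\vartheta_j}$.

A prefix of $\bm c_0^u\cdots\bm c_m^u$ is a word of this form followed by a prefix of some $\bm c_j$. If its length is divisible by $q$, the latter contributes a further error $Cr+o(1)$. So $\bm c_0^u\cdots\bm c_m^u$ is transparent with phase $u\sum\vartheta_j$, and the error is an arbitrarily small multiple of $\eta$, independently of $u$ and $n$.

Fix $\zeta$, and then fix $n$ large. By Lemma~\ref{l:equi}, the condition $\dist(\varphi,\pi\Z)\ge\tau$ removes measure at most $5\tau$ from each slice of $\cB_0$. Let $\cB'$ be the compact subset of $\cB_0$ where it holds for both values of $e$, and list the words for $e=1$ followed by those for $e=2$. The sum $\vartheta$ of all the $\vartheta_j$ is locally the restriction of an analytic function, so it is Lipschitz on $\cB'$.
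\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wall}]
Put $\tau=\eta/10$. Let $\eta'>0$ be small in terms of $\bm v$, $K$, and $\eta$, and assume without loss of generality that $\eps\le\eta'$.

Choose distinct numbers $t_0,\dots,t_{2q}\in(0,\eps/2)$ and put $\bm v_i=\bm v+t_i$. We take them so small that $K\subseteq\cE(\bm v_i)$ and the matrices $J$ of $\bm v_i$ and $\bm v$ differ by less than $\eta'$ on $K$. The trace of $T(\bm v_i)$ at $(E,\lambda)$ is $D(E-\lambda t_i,\lambda)$, and $D(\cdot,\lambda)^2=4$ has at most $2q$ solutions. So at each point of $\Pi$, some $\bm v_i$ is elliptic or hyperbolic. We can therefore cover $Q$ by compact subsets $\cA_i,\cA_i'$, with $\bm v_i$ elliptic on $\cA_i$ and hyperbolic on $\cA_i'$.

Apply Lemma~\ref{l:select} to $\bm v_i,\cA_i,K$ with parameters $\eps/2$ and $\eta'$, obtaining words $\bm c_{i,j}$. Let $\bm w_u$ be the concatenation over $i$ of the words
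\[
\bm v_i^u\,\bm c_{i,1}^u\cdots\bm c_{i,L_i}^u.
\]
At each point of $Q$, one of the finitely many words $\bm v_i,\bm c_{i,j}$ is hyperbolic. By compactness, the largest spectral radius among their transfer matrices is at least $e^c$ on $Q$, for some $c>0$. This proves (i).

Let $K'$ be the intersection of the $2q+1$ sets $\cB'$. Each slice of $K\setminus K'$ has measure at most $(2q+1)\eta'<\eta/2$. On $K'$, the word $\bm w_u$ is $C\eta'$-transparent with respect to $\bm v$, with phase $u\vartheta$. Here $\vartheta$ is Lipschitz, and $C$ depends only on $\bm v$ and $K$. Hence $\bm w_u\bm v^{u^3}\bm w_u$ is $C\eta'$-transparent with phase $u^3\theta+2u\vartheta$.

Let $K^u\subseteq K'$ be the set where this phase is at distance at least $\tau$ from $\pi\Z$. For large $u$, Lemma~\ref{l:equi} with $n=u^3$ gives the required bound on the measure. On $K^u$, \eqref{e:perturb} shows that the word is elliptic and that $d(z_0(V^u),z_0(V))\le C\eta'/\tau^2$. Transparency of the prefixes extends this bound to $z_x$ for all $x\in q\Z$. The other sites are reached in fewer than $q$ steps, over which the two potentials differ by less than $\eta'$. Taking $\eta'$ small proves (ii).
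\end{proof}

\section{Phase Diagrams for Limit-Periodic Operators}\label{s:lp}

\subsection{Thin spectrum and absolutely continuous spectrum}

\begin{proof}[Proof of Theorem~\ref{t:diagram}]
We may assume $\cG\ne\emptyset$, since otherwise $V=V_0$ works. For a square $Q$, write $aQ$ for its concentric dilate by the factor $a$.

\begin{claim}\label{c:squares}
There are closed squares $Q_n$, $n\ge1$, with sides parallel to the axes and $5Q_n\subseteq\Pi\setminus\cC$, with two properties. Each point of $\cG$ lies in infinitely many $Q_n$. The set $\Pi\setminus\cG$ is a countable union of compact sets, each of which meets only finitely many $5Q_n$.
\end{claim}

\begin{claimproof}
Write $\cG=\bigcap_{m\ge1}U_m$ with $U_m$ open and decreasing and $U_1\cap\cC=\emptyset$. Put $U_0=\Pi$. For each $m\ge1$, take a Whitney cover of $U_m$ by squares $Q$ whose dilates $5Q$ lie in $U_m$ and form a locally finite family there. Enumerate all these squares.

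The complement of $\cG$ is the union of the $\sigma$-compact sets $U_{m-1}\setminus U_m$. A compact subset of $U_{m-1}\setminus U_m$ meets no dilated square from the covers of index at least $m$. It meets only finitely many from each of the other covers.
\end{claimproof}

Let $\ell_n$ be the side of $Q_n$. Choose compact intervals $I_n$ increasing to $(0,\infty)$ such that $\R\times I_n$ contains $5Q_n\cup\cC$. We construct periodic potentials $V_n$ with periods $P_n\geq n$, each dividing the next. Write $\mu_x^n$ and $\rho_x^n$ for the spectral measures and densities of $H_{\lambda V_n}$.

\begin{claim}\label{c:step}
Given $V_{n-1}$, we can find $V_n$ arbitrarily close to it, and $h_n>0$ with $P_n(3h_n)^{1/n}\le2^{-n}$, such that the following hold for all $\lambda\in I_n$.
\begin{enumerate}
\item[(a)] The set $(2Q_n)_\lambda\cap\spec H_{\lambda V_n}$ is covered by $P_n$ intervals of length $h_n$.
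\item[(b)] If $f:\R\to[0,1]$ is Borel and is $(2/\ell_n)$-Lipschitz on $(4Q_n)_\lambda$, then
\[
\Big|\int f\,d\mu_x^n-\int f\,d\mu_x^{n-1}\Big|\le\eps2^{-n}\qquad\text{for all }x.
\]
\end{enumerate}
\end{claim}

\begin{claimproof}
Put $b=\eps2^{-n}/3$, and let $O$ be the interior of $3Q_n$. Let $D$ be the discriminant of $V_{n-1}$, and put
\[
K=\{(E,\lambda)\notin O:\lambda\in I_n,\ |D|\le2\cos\theta_0\}.
\]
By \eqref{e:floquet}, the measure $\mu_x^{n-1}$ gives weight at most $2P_{n-1}\theta_0/\pi$ to the complement of $O_\lambda\cup K_\lambda$. Fix $\theta_0>0$ so that this is less than $b/2$.

Apply Theorem~\ref{t:wall} to $V_{n-1}$, $Q=2Q_n$, and $K$, and let $V_n=V^u$. By \eqref{e:speed}, each band meets $(2Q_n)_\lambda$ in an interval of length at most $h_n=4\pi e^{-cu}$. Since $P_n=O(u^3)$, part (a) and the bound on $h_n$ hold for large $u$.

The densities $\rho_x^{n-1}$ are bounded on $K$. By \eqref{e:floquet}, $\rho_x^n\ge e^{-\eta}\rho_x^{n-1}$ on $K^u$. So, if $\eta$ was chosen small enough,
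\begin{equation}\label{e:onesided}
\int_{\R\setminus O_\lambda}(\rho_x^{n-1}-\rho_x^n)_+\,dE\le b.
\end{equation}
By uniform polynomial approximation, we may also take $\|V_n-V_{n-1}\|_\infty$ so small that $\mu_x^n-\mu_x^{n-1}$ integrates every $(4/\ell_n)$-Lipschitz function with values in $[0,1]$ to at most $b$ in absolute value.

Choose a $(2/\ell_n)$-Lipschitz function $\chi:\R\to[0,1]$ that equals $1$ on $O_\lambda$ and vanishes off $(4Q_n)_\lambda$. Write
\[
f=f\chi+(1-\chi)-(1-f)(1-\chi).
\]
The first two terms are $(4/\ell_n)$-Lipschitz. The function $(1-f)(1-\chi)$ takes values in $[0,1]$ and vanishes on $O_\lambda$. With \eqref{e:onesided}, this gives $\int f\,d(\mu_x^n-\mu_x^{n-1})\le3b$. The same bound for $1-f$ completes the proof of (b).
\end{claimproof}

Make the successive perturbations so small that $V=\lim V_n$ exists, $\|V-V_0\|_\infty<\eps$, and
\begin{equation}\label{e:tail}
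(\max I_n)\,\|V-V_n\|_\infty\le\min\{h_n,\ \ell_n/2,\ n^{-P_n}\}\qquad(n\ge1).
\end{equation}
Every $W$ in the hull of $V$ has the form $\lim V_n(\cdot+x_n)$ with $x_{n+1}\equiv x_n\bmod P_n$. All our estimates are uniform in $x$, so it suffices to treat $W=V$.

Part (iii) follows from \eqref{e:tail} and Gordon's lemma \cite{G76}, \cite[Section~7.8]{DF22}. That lemma states that a bounded potential has no eigenvalues if, for every $C$, it is within $o(C^{-P_n})$ of a $P_n$-periodic potential, where $P_n\to\infty$.

By (a) and \eqref{e:tail}, the set $(Q_n)_\lambda\cap\spec H_{\lambda V}$ is covered by $P_n$ intervals of length $3h_n$. For every $n_0$, the set $\cG_\lambda$ is contained in $\bigcup_{n\ge n_0}(Q_n)_\lambda$. If $n_0\ge1/\alpha$, the resulting cover of $\cG_\lambda\cap\spec H_{\lambda V}$ has $\sum|I|^\alpha\le2^{1-n_0}$. This proves (i).

Finally, fix $\lambda$, and let $\mu_x$ be the spectral measure of $\delta_x$ for $H_{\lambda V}$. Suppose $S\subseteq\R$ is compact, and that $S\cap(5Q_n)_\lambda=\emptyset$ and $\lambda\in I_n$ for all $n>n_0$. Put
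\[
f_r(E)=\big(1-\dist(E,S)/r\big)_+.
\]
For $n>n_0$, this function vanishes on $(4Q_n)_\lambda$ if $r\le\ell_n/2$, and it is $(2/\ell_n)$-Lipschitz otherwise. So (b) applies for all $r>0$ and all $n>n_0$. Summing over $n$, using weak convergence, and then letting $r\to0$, we get
\[
|\mu_x(S)-\mu_x^{n_0}(S)|\le\eps2^{-n_0}.
\]
If $\Leb(S)=0$, then $\mu_x^{n_0}(S)=0$, and letting $n_0\to\infty$ gives $\mu_x(S)=0$. By Claim~\ref{c:squares} and inner regularity, this proves (ii). Taking $n_0=0$ and $S\subseteq\cC_\lambda$ proves (iv).
\end{proof}

\subsection{Localization}

Here Theorem~\ref{t:wall} is used only once. After that, we shift consecutive periods by different small constants, in the spirit of \cite{P83}. The shifts exceed the band widths on $\cA$, but are too small to matter at most points of $\cB$.

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $0<\lambda_-\le\lambda_+$ bound the couplings that occur in $\cA\cup\cB$. Let $\cA(r)$ be the closed $r$-neighborhood of $\cA$ in the $E$ direction. Fix $r_*>0$ with $\cA(2r_*)\cap\cB=\emptyset$, and put $r_n=r_*(1+2^{-n})$.

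We construct period words $\bm v_n$ of length $P_n$, with $P_{n+1}=P_n^5$, having the following property.
\begin{itemize}
\item[$(*_n)$] At each point of $\cA(r_n)$, the first $\lfloor P_n^{1/2}\rfloor$ letters of $\bm v_n$ contain a subword $\bm a$ with $\|T(\bm a)\|\ge P_n^{200}$, and so do the last $\lfloor P_n^{1/2}\rfloor$ letters.
\end{itemize}
The corresponding periodic potential is denoted by $V_n$.

To begin, let $K=\cB\cap\{|D|\le2\cos\theta_0\}$, where $D$ is the discriminant of $V_0$ and $\theta_0>0$ is small. By \eqref{e:speed}, $K_\lambda$ contains all of $\cB_\lambda\cap\spec H_{\lambda V_0}$ except for measure at most $4\theta_0$. Apply Theorem~\ref{t:wall} to $V_0$, $Q=\cA(r_1)$, and $K$, with parameters $\eps/2$ and a small $\eta$. Let $V_1=V^u$. For large $u$, property $(*_1)$ holds and $P_1$ is as large as we please. On $K^u$, all the points $z_x(V_1)$ lie within some distance $R$ of $i$, where $R$ does not depend on $u$. From now on, constants are independent of $n$ and $u$, and $P_1$ is assumed large.

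Given $\bm v_n$, put
\[
P=P_n,\qquad k=P^4,\qquad\delta=P^{-25},\qquad\gamma=\lambda_-\delta/10,
\]
and define
\[
\bm v_{n+1}=(\bm v_n+\delta t_0)(\bm v_n+\delta t_1)\cdots(\bm v_n+\delta t_{k-1}).
\]
The first $11(P+1)$ of the integers $t_a$ run through $0,1,\dots,P$, each value being repeated $11$ times in a row. The same is true of the last $11(P+1)$. For the remaining indices, which we call \emph{central}, put $t_a=2ka^2+a$.

For central $a\ne b$, the difference $t_a-t_b$ determines the pair $(a,b)$: its residue modulo $2k$ gives $a-b$, and then $a+b$ is determined. We also have
\begin{equation}\label{e:increment}
\|V_{n+1}-V_n\|_\infty\le3P_n^{-13}.
\end{equation}
So $V=\lim V_n$ exists and is within $\eps$ of $V_0$.

\begin{claim}\label{c:green}
Assume $(*_n)$. Let $(E,\lambda)\in\cA(r_n)$ and $\dist(E,\spec H_{\lambda V_n})\ge\gamma$. Then $T(\bm v_n)$ has spectral radius at least $P^{99}$. Moreover, $G=(H_{\lambda V_n}-E)^{-1}$ obeys
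\[
|G(x,y)|\le P^{-99}\qquad\text{for }x\in\{-1,0,P-1,P\},\quad P^{1/2}\le y<P-P^{1/2}.
\]
\end{claim}

\begin{claimproof}
Let $\psi_\pm$ be solutions that decay at $\pm\infty$ and have Wronskian $1$. Put $\Psi_\pm(x)=(\psi_\pm(x),\psi_\pm(x-1))$ and $g(x,y)=|\Psi_-(x)|\,|\Psi_+(y)|$ for $x\le y$. We have $G(x,y)=\pm\psi_-(x)\psi_+(y)$ for $x\le y$, and $\|G\|\le1/\gamma$. Hence $g(x,y)\le3/\gamma$. The Wronskian gives $g(x,x)\ge1$.

Expressing the transfer matrix from $a$ to $b$ in terms of $\Psi_\pm$ shows that its norm is at most
\[
g(a,b)+g(a,a)g(b,b)/g(a,b).
\]
If this norm is at least $P^{200}$, it follows that $g(a,b)\le18\gamma^{-2}P^{-200}$. For $x\le a$ and $y\ge b$, we then have
\[
g(x,y)=\frac{g(x,a)g(a,b)g(b,y)}{g(a,a)g(b,b)}\le162\gamma^{-4}P^{-200}\le P^{-99}.
\]
With $(*_n)$, this gives the bound on $G$. The smaller eigenvalue of $T(\bm v_n)$ has modulus $g(0,P)/g(0,0)\le P^{-99}$.
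\end{claimproof}

Continue to assume $(*_n)$, and fix $\lambda$. Let $\Sigma$ be the union of those bands of $H_{\lambda V_n}$ that meet $\cA((r_n+r_{n+1})/2)_\lambda$. By \eqref{e:speed} and $(*_n)$, each of these bands has length at most $4\pi P^{-200}\le\gamma$. Put
\[
S_a=\{E:\dist(E-\lambda\delta t_a,\Sigma)<\gamma\}.
\]
The shifts $\lambda\delta t_a$ and the number $\gamma$ are much smaller than $r_n-r_{n+1}$. So if $E\in\cA(r_{n+1})_\lambda\setminus S_a$, then Claim~\ref{c:green} applies at $(E-\lambda\delta t_a,\lambda)$.

We can now verify $(*_{n+1})$. Let $E\in\cA(r_{n+1})_\lambda$. The $P+1$ numbers $E-\lambda\delta j$, $0\le j\le P$, are at least $10\gamma$ apart. Since $\Sigma$ consists of at most $P$ bands, one of these numbers is at distance at least $\gamma$ from $\Sigma$. For this $j$, Claim~\ref{c:green} gives
\[
\|T((\bm v_n+\delta j)^{11})\|\ge P^{1089}\ge P_{n+1}^{200}.
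\]
This word occurs among the first, and among the last, $11(P+1)P\le P_{n+1}^{1/2}$ letters of $\bm v_{n+1}$. The induction is complete.

Call a central index $a$ \emph{good} if $S_a\cap S_b=\emptyset$ for every other central $b$. If $S_a$ meets $S_b$, then $\lambda\delta(t_a-t_b)$ is within $3\gamma$ of the difference of the centers of two bands in $\Sigma$. Each ordered pair of bands allows at most one pair $(a,b)$. So at most $P^2$ central indices fail to be good.

Let $\Omega=\varprojlim\Z/P_n\Z$ with its Haar measure. The potentials $V_\omega=\lim V_n(\cdot+\omega)$, $\omega\in\Omega$, parametrize the hull. Write
\[
\omega\bmod P_{n+1}=a_n(\omega)P_n+y_n(\omega),\qquad0\le a_n<P_n^4,\quad0\le y_n<P_n.
\]
Call $\omega$ \emph{$n$-regular} if $a_n(\omega)$ is good and $P_n^{1/2}\le y_n(\omega)<P_n-P_n^{1/2}$. This fails with probability at most $3P_n^{-1/2}$.

Fix $\omega$, and put $H=H_{\lambda V_\omega}$. Let $X_a\subseteq\Z$ be the set of $x$ such that $\omega+x$ is $n$-regular and $a_n(\omega+x)=a$.

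\begin{claim}\label{c:proj}
For good $a$, we have $\|\one_{\cA_\lambda\setminus S_a}(H)\one_{X_a}\|^2\le CP^{-15}$.
\end{claim}

\begin{claimproof}
The sites with $a_n(\omega+x)=a$ form intervals of length $P$, which we call cells, and these repeat with period $P_{n+1}$. Let $\chi_c$ be the indicator function of the cell $c$. Let $f$ be a unit vector supported in $X_a$, and let $E\in\cA_\lambda\setminus S_a$. Put
\[
G=\big(H_{\lambda V_n(\cdot+\omega)}+\lambda\delta t_a-E\big)^{-1},\qquad\psi=\sum_c\chi_cG\chi_cf.
\]
Then $\|\psi\|\le1/\gamma$.

The vector $(H-E)\psi-f$ is a sum of two parts. The first consists of boundary terms at the ends of the cells, and has norm at most $2P^{1/2-99}$ by Claim~\ref{c:green}. The second is due to $V-V_{n+1}$, and has norm at most $CP^{-65}/\gamma$ by \eqref{e:increment}. So $\|(H-E)\psi-f\|\le CP^{-40}$.

If $I$ is an interval of length $\gamma P^{-40}$ containing $E$, it follows that $\|\one_I(H)f\|\le CP^{-40}$. Cover $\cA_\lambda\setminus S_a$ by at most $CP^{65}$ such intervals, and sum the squares.
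\end{claimproof}

Put $U_t=e^{-itH}\one_{\cA_\lambda}(H)$. For distinct good $a$ and $b$, the sets $S_a$ and $S_b$ are disjoint, so Claim~\ref{c:proj} gives
\begin{equation}\label{e:nojump}
\|\one_{X_b}U_t\one_{X_a}\|^2\le CP_n^{-15}\qquad\text{for all }t.
\end{equation}
We use this to estimate the expectation of $\sum|U_t(x,0)|^2$, where the sum is over those $x$ with $a_n(\omega+x)\ne a_n(\omega)$. There are three contributions.
\begin{itemize}
\item The event that $\omega$ is not $n$-regular contributes at most $3P_n^{-1/2}$.
\item The sites $x$ for which $\omega+x$ is not $n$-regular contribute at most $3P_n^{-1/2}$. To see this, substitute $\omega\mapsto\omega-x$ in each term and use $\sum_y|U_t(0,y)|^2\le1$.
\item The remaining terms contribute at most $CP_n^4P_n^{-15}$, by \eqref{e:nojump}.
\end{itemize}
If $a_n(\omega+x)=a_n(\omega)$ for all $n\ge m$, then $|x|<P_m$. Therefore
\[
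\sup_t\int_\Omega\sum_{|x|\ge P_m}|U_t(x,0)|^2\,d\omega\le7\sum_{n\ge m}P_n^{-1/2}\longrightarrow0\qquad(m\to\infty).
\]
By the RAGE theorem \cite[Section~5.4]{CFKS}, the squared norm of the continuous component of $\one_{\cA_\lambda}(H)\delta_0$ is obtained from the inner sum by averaging over $t$ and then letting $m\to\infty$. By Fatou's lemma, it vanishes almost surely. Translation invariance gives the same conclusion for every $\delta_x$, which proves (i).

For (ii), put $K_1=K^u$. Suppose that on $K_n$ the word $\bm v_n$ is elliptic, with angle $\theta_n$, and that all $z_x(V_n)$ lie within $R+1$ of $i$. Define
\[
K_{n+1}=\{p\in K_n:\dist(k\theta_n,\pi\Z)\ge1/P\}.
\]
By \eqref{e:speed}, each slice of $K_n\setminus K_{n+1}$ has measure at most $4/P$.

By \eqref{e:normz}, all transfer matrices of $V_n$ have norm at most $e^{R+1}$ on $K_n$. By \eqref{e:increment} and Gr\"onwall's inequality, the transfer matrices of $V_{n+1}$ and $V_n$ over any $P_{n+1}$ consecutive sites then differ by at most $CP^{-8}$. On $K_{n+1}$, \eqref{e:perturb} shows that $\bm v_{n+1}$ is elliptic and that
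\[
d\big(z_x(V_{n+1}),z_x(V_n)\big)\le CP^{-6}\qquad\text{for all }x.
\]
These errors sum to less than $1$, so the hypothesis persists for all $n$.

On $\bigcap_nK_n$, all transfer matrices of every element of the hull thus have norm at most $e^{R+1}$. Almost every energy at which all solutions are bounded belongs to the absolutely continuous spectrum \cite{S96}. The part of $\cB_\lambda\cap\spec H_{\lambda V_0}$ that we have discarded has measure at most
\[
4\theta_0+\eta+4\sum_nP_n^{-1},
\]
which is less than $\eps$ for suitable $\theta_0$, $\eta$, and $u$.
\end{proof}

\end{document}
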